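\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cS}{{\cal S}}
\newcommand{\Sect}{{\rm Sect}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\om}{\overline{m}}
\newcommand{\pf}{\noindent{\it Proof.}~}
\newcommand{\qed}{\hfill\rule{6pt}{6pt}\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Exact sector constants of branching processes\\[2mm]
with immigration associated with\\[3mm]
generalized gamma convolutions}
\end{center}
\begin{center}
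Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{12.5cm}
\small
Handa realized each generalized gamma convolution as the stationary
law of a continuous state branching process with immigration, and
bounded the sector constant of its Dirichlet form under three
assumptions on that law. We compute the constant for every
nondegenerate generalized gamma convolution. It is the secant of the
supremum of the argument of the branching mechanism on a vertical line
determined by the Thorin measure. The same angle gives the maximal
sector of holomorphy of the $L^2$-semigroup. Consequences include a
necessary and sufficient condition for the strong sector condition and
the optimal form of Handa's estimate. Contrary to a guess in his paper,
the condition can hold without a diffusion part.
\end{minipage}
\end{center}

\section{Introduction}

Many arguments designed for reversible Markov processes remain valid
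when the antisymmetric part of the generator is controlled by the
symmetric part. Let $L$ be the generator of a Markov process with
stationary distribution $\nu$, and put $\cE(f,g)=-\int Lf\cdot g\,d\nu$.
The usual form of such control is the strong sector condition
\begin{equation}
\cE(f,g)\le C\,\cE(f,f)^{1/2}\cE(g,g)^{1/2},\qquad f,g\in D(L).
\label{1.1}
\end{equation}
It enters the invariance principles of \cite{OS95} and \cite{V95}.
The weak sector condition, in which $\cE$ is replaced by its sum with
the inner product of $L^2(\nu)$, underlies the theory of non-symmetric
Dirichlet forms \cite{MR92}. Following Handa \cite{H12}, we write
$\Sect(\cE)\in[1,\infty]$ for the best constant in (\ref{1.1}) and call
it the sector constant. It equals 1 exactly for reversible processes.

The models considered in \cite{H12} are the continuous state branching
processes with immigration of Kawazu and Watanabe \cite{KW71}.
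A generalized gamma convolution (GGC) is a law on $\R_+=[0,\infty)$
specified by a translation term $q\ge0$ and a measure $m$ on
$(0,\infty)$, the Thorin measure; see \cite{Bo92}. Theorem 4.3 of
\cite{H12} constructs a branching mechanism $R$ for which this law is
stationary under continuous immigration at unit rate. Let $\cE^\delta$
be the form obtained with immigration rate $\delta>0$, let $\theta$ be
the infimum of the support of $m$, and set $\om_k=\int u^km(du)$.
The same theorem shows that
\begin{equation}
\Sect(\cE^\delta)-1\le\sqrt{2\left(\frac{\om_1}{\theta\,\om_0}-1\right)}
\qquad\mbox{if }q=0,\ \theta>0\mbox{ and }\om_1<\infty,
\label{1.2}
\end{equation}
together with a refinement recalled in Section 4. A lower bound in
terms of four negative moments of $m$ is given in Theorem 4.5 there.
We know of no later improvement of these estimates. The hypotheses of
(\ref{1.2}) force the generator to have a diffusion part, and three
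questions remain.

\smallskip\noindent
(I) What is the value of $\Sect(\cE^\delta)$?\\
(II) For which pairs $(q,m)$ is it finite?\\
(III) Is it always infinite in the absence of a diffusion part, as
tentatively suggested in Section 3 of \cite{H12}?

\smallskip\noindent
Our main result, Theorem \ref{main}, answers (I) for all $q\ge0$, all
non-zero $m$ and all $\delta>0$:
\[
\Sect(\cE^\delta)=\frac1{\cos\omega},\qquad
\omega=\sup_{\xi>0}\left|\arg R\left(-\frac\theta2+\ii\xi\right)\right|.
\]
From this we derive a tail condition on $m$ which settles (II). The
answer to (III) is negative: the pure jump process with
$R(\lambda)=-\lambda^{1+\alpha}$, $0<\alpha<1$, has sector constant
$1/\sin(\pi\alpha/2)$.

The lower bound comes from running the flow generated by $R$ in complex
time. A holomorphic extension of the semigroup forces this flow to
preserve the half-plane on which exponential functions are square
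integrable. A link of this kind is known for composition semigroups on
Hardy spaces; see Elin and Jacobzon \cite{EJ}. The upper bound is the
main task. As in Theorem 3.3 of \cite{H12}, which adapts an idea of
Stannat \cite{St05}, we first remove the dependence on $\delta$.
We then use the exponential representation of complete Bernstein
functions \cite{SSV} to approximate $R$ by rational functions, and argue
by induction along their zeros. An inequality for Poisson integrals
(Lemma \ref{poisson}) ensures that no angle is lost at any step.

Two related results should be mentioned. For Ornstein-Uhlenbeck
semigroups the exact sector of analyticity was found by Chill,
Fa\v{s}angov\'a, Metafune and Pallara \cite{CFMP}. For branching
processes with immigration, Chazal, Loeffen and Patie \cite{CLP} study
regularity in time and space, outside the $L^2$ framework used here, by
refining the spectral expansion of Ogura \cite{Og70}.

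The paper is arranged as follows. Section 2 describes the model and
gives two expressions for $\omega$. The upper bound is proved in
Section 3. Section 4 contains the lower bound, the main theorem and its
corollaries. Section 5 treats examples, the last of which shows that the
formula does not extend to arbitrary branching mechanisms.

\section{The model and the angle of its branching mechanism}

Integrals are over $(0,\infty)$ unless otherwise indicated, and
$\cS(m)$ denotes the support of a measure $m$. Let $a,b\ge0$, $\delta>0$,
and let $n$ be a measure on $(0,\infty)$ with
$\int\min\{y,y^2\}n(dy)<\infty$. The CBCI-process (continuous state
branching process with continuous immigration) with quadruplet
$(a,b,n,\delta)$ has generator
\[
L_\delta f(x)=axf''(x)+(\delta-bx)f'(x)
+x\int[f(x+y)-f(x)-yf'(x)]\,n(dy)
\]
and branching mechanism
\[
R(\lambda)=-a\lambda^2-b\lambda-\int(e^{-\lambda y}-1+\lambda y)\,n(dy).
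\]
Put $f_\lambda(x)=e^{-\lambda x}$. By Theorem 1.1 of \cite{KW71}, the
transition semigroup satisfies
\begin{equation}
T_tf_\lambda=\exp\left(-\delta\int_0^t\psi(t',\lambda)\,dt'\right)
f_{\psi(t,\lambda)},\qquad t,\lambda\ge0,
\label{2.1}
\end{equation}
where
\begin{equation}
\frac{\partial\psi}{\partial t}(t,\lambda)=R(\psi(t,\lambda)),\qquad
\psi(0,\lambda)=\lambda.
\label{2.2}
\end{equation}
If $\Phi(\lambda):=-\int_0^\lambda u\,du/R(u)$ is finite, there is a
unique stationary distribution $\nu_\delta$, and its Laplace transform
is $e^{-\delta\Phi}$; see \cite{Og70} and Section 2 of \cite{H12}.

A Thorin measure is a measure $m$ on $(0,\infty)$ with
$\int\log(1+u^{-1})m(du)<\infty$. The GGC with pair $(q,m)$ is the
infinitely divisible law with Laplace exponent
\begin{equation}
\Phi(\lambda)=q\lambda+\int\log\left(1+\frac\lambda u\right)m(du).
\label{2.3}
\end{equation}
Its L\'evy density is $y^{-1}\int e^{-uy}m(du)$. We fix $q\ge0$ and a
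non-zero Thorin measure $m$, and put
\[
\theta=\inf\cS(m),\qquad
\phi(\lambda)=\frac1{\Phi'(\lambda)}
=\left(q+\int\frac{m(du)}{\lambda+u}\right)^{-1}.
\]
The function $\phi$ is holomorphic and has no zeros in
$\C\setminus(-\infty,-\theta]$, and it is positive on $(-\theta,\infty)$.

We recall the construction in Lemma 4.1 and Theorem 4.3 of \cite{H12}.
There are unique $a,b\ge0$ and a measure $M$ on $(0,\infty)$ with
$\int(1+u)^{-1}M(du)<\infty$ such that
\begin{equation}
\phi(\lambda)=a\lambda+b+\int\frac{\lambda}{\lambda+u}M(du).
\label{2.4}
\end{equation}
Here $b=1/(q+\om_{-1})$, and $a>0$ if and only if $q=0$ and
$\om_0<\infty$. With $n(dy)=dy\int u^2e^{-uy}M(du)$, the branching
mechanism is
\[
R(\lambda)=-\lambda\phi(\lambda),
\]
so that $\nu_\delta$ is the GGC with pair $(\delta q,\delta m)$.
Conversely, by Theorem 4.4 of \cite{H12}, every ergodic CBCI-process for
which $n$ has a non-zero completely monotone density arises in this way.
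Until the end of Section 4 we consider the process just constructed.

Formula (\ref{2.4}) says that $\phi$ is a complete Bernstein function.
By Theorem 6.10 of \cite{SSV}, there is a measurable
$\eta:(0,\infty)\to[0,1]$ such that
\begin{equation}
\phi(\lambda)=\phi(1)\exp\int\left(\frac1{1+u}-\frac1{\lambda+u}\right)
\eta(u)\,du,\qquad\lambda\in\C\setminus(-\infty,0].
\label{2.5}
\end{equation}
In terms of the Poisson kernel
\[
p_{s,\xi}(u)=\frac{\xi}{(u-s)^2+\xi^2},\qquad s\in\R,\ \xi>0,
\]
this gives $\arg\phi(-s+\ii\xi)=\int\eta\,p_{s,\xi}\,du$. Hence
$\pi\eta(u)=\lim_{\xi\downarrow0}\arg\phi(-u+\ii\xi)$ for almost every
$u$, and we may take $\eta=0$ on $(0,\theta)$. Define
\begin{equation}
\omega=\sup_{\xi>0}\left|\arg R\left(-\frac\theta2+\ii\xi\right)\right|.
\label{2.6}
\end{equation}

\begin{lm}\label{angle}
We have $0\le\omega\le\pi/2$,
\begin{equation}
\omega=\sup_{\xi>0}\int_\theta^\infty(1-\eta)\,p_{\theta/2,\xi}\,du
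\qquad\mbox{and}\qquad
\tan\omega=\sup_{\xi>0}\frac{A(\xi)}{B(\xi)},
\label{2.7}
\end{equation}
where, with $s=\theta/2$,
\begin{equation}
A(\xi)=q\xi+\int\frac{\xi(u-\theta)}{(u-s)^2+\xi^2}\,m(du),\qquad
B(\xi)=qs+\int\frac{s(u-s)+\xi^2}{(u-s)^2+\xi^2}\,m(du).
\label{2.8}
\end{equation}
\end{lm}
\pf
Let $\zeta=-s+\ii\xi$. Since
$-\arg(-\zeta)=\int_{2s}^\infty p_{s,\xi}\,du\le\pi/2$, we have
\[
-\arg R(\zeta)=\int_\theta^\infty(1-\eta)\,p_{s,\xi}\,du\in[0,\pi/2].
\]
On the other hand,
$|\zeta|^2/R(\zeta)=(s+\ii\xi)\Phi'(\zeta)=B(\xi)+\ii A(\xi)$.
\qed

From now on $T_t$ is regarded as a strongly continuous contraction
semigroup on $L^2(\nu_\delta)$, with generator $(L_\delta,D(L_\delta))$.
We set $\cE^\delta(f,g)=-\int L_\delta f\cdot g\,d\nu_\delta$ for
$f,g\in D(L_\delta)$. This form is extended bilinearly to complex
functions, while (\ref{1.1}) always refers to real ones. Let $\cF_0$ be
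the linear span of $\{f_\lambda:\lambda>0\}$. For a positive function
$\varphi$ on $(0,\infty)$ write
\[
K_\varphi(\lambda,\mu)=\frac1\mu
\left(1-\frac{\varphi(\lambda)}{\varphi(\lambda+\mu)}\right),
\qquad\lambda,\mu>0.
\]
The next lemma collects standard facts. Formula (\ref{2.9}) is a form of
Lemma 2.4 in \cite{H12}.

\begin{lm}\label{basic}
(i) The map $\lambda\mapsto f_\lambda$ is holomorphic from
$\{\re\lambda>-\theta/2\}$ into $L^2(\nu_\delta)$. If
$\re\lambda<-\theta/2$, then $f_\lambda\notin L^2(\nu_\delta)$.\\
(ii) $\cF_0$ is a core for $L_\delta$, and for $\lambda,\mu>0$
\begin{equation}
\cE^\delta(f_\lambda,f_\mu)
=\delta\lambda\mu\,e^{-\delta\Phi(\lambda+\mu)}K_\phi(\lambda,\mu).
\label{2.9}
\end{equation}
\end{lm}
\pf
(i) By Theorem 25.17 of \cite{Sato}, $\int_{\R_+}e^{tx}\nu_\delta(dx)$ is
finite if and only if
$\int_1^\infty e^{ty}y^{-1}\int e^{-uy}m(du)\,dy$ is finite. This holds
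for $t<\theta$ and fails for $t>\theta$. Holomorphy follows by dominated
convergence.

(ii) Differentiating (\ref{2.1}) at $t=0$ shows that
$f_\lambda\in D(L_\delta)$ and
\begin{equation}
-L_\delta f_\lambda(x)=(R(\lambda)x+\delta\lambda)f_\lambda(x).
\label{2.10}
\end{equation}
Since $R(\lambda)=O(\lambda)$ as $\lambda\downarrow0$, we have
$\psi(t,\lambda)>0$ for $\lambda>0$. Thus the dense subspace $\cF_0$ of
$D(L_\delta)$ is invariant under $T_t$, and so it is a core. To get
(\ref{2.9}), multiply (\ref{2.10}) by $f_\mu$, integrate, and use
$\int_{\R_+}xe^{-zx}\nu_\delta(dx)=\delta e^{-\delta\Phi(z)}/\phi(z)$.
\qed

\noindent
In particular, $\Sect(\cE^\delta)$ is unchanged if $D(L_\delta)$ is
replaced by any subspace containing $\cF_0$.

\section{Bounding the sector constant from above}

For $0\le\gamma<\pi/2$ let $\Sigma_\gamma$ be the closed convex cone
$\{re^{\ii t}:r\ge0,\ |t|\le\gamma\}$. We need the well-known relation
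between (\ref{1.1}) and the numerical range, with its exact constant.

\begin{lm}\label{range}
Let $\cE$ be a real bilinear form with $\cE(f,f)\ge0$ for all real $f$,
and let $0\le\gamma<\pi/2$. Then $\Sect(\cE)\le1/\cos\gamma$ if and only
if $\cE(h,\bar h)\in\Sigma_\gamma$ for all complex $h$.
\end{lm}
\pf
Let $\widetilde\cE$ and $\check\cE$ be the symmetric and antisymmetric
parts of $\cE$. For $h=f+\ii g$ we have
$\cE(h,\bar h)=\cE(f,f)+\cE(g,g)-2\ii\check\cE(f,g)$. Replacing $(f,g)$
by $(tf,g/t)$, we see that the second condition means
\[
|\check\cE(f,g)|\le\tan\gamma\cdot\cE(f,f)^{1/2}\cE(g,g)^{1/2}
\qquad\mbox{for all real }f,g.
\]
Under either condition, $\cE(f,f)=0$ implies $\cE(f,g)=\cE(g,f)=0$ for
all $g$. Passing to a quotient, we may suppose that $\widetilde\cE$ is
an inner product. On a two-dimensional subspace with an orthonormal
basis, $\cE$ has a matrix
$\left(\begin{smallmatrix}1&t\\-t&1\end{smallmatrix}\right)$. Its norm
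is $\sqrt{1+t^2}$, and the norm of its antisymmetric part is $|t|$.
The two conditions are therefore equivalent.
\qed

Let $\cC_\gamma$ be the set of real functions $K$ on $(0,\infty)^2$
such that
\[
\sum_{j,k}c_j\bar c_kK(\lambda_j,\lambda_k)\in\Sigma_\gamma
\]
for all finite families $c_j\in\C$, $\lambda_j>0$. It is a convex cone,
closed under pointwise limits. It is stable under multiplication by
$\lambda\mu$ and by $e^{-(\lambda+\mu)x}$, since these factors can be
absorbed in the $c_j$. Integrating in $x$, we obtain
\begin{equation}
K\in\cC_\gamma\quad\Longrightarrow\quad
\frac{K(\lambda,\mu)}{\lambda+\mu+\kappa}\in\cC_\gamma\ \ (\kappa\ge0)
\quad\mbox{and}\quad
\lambda\mu\,e^{-\delta\Phi(\lambda+\mu)}K(\lambda,\mu)\in\cC_\gamma.
\label{3.1}
\end{equation}
In view of (\ref{2.9}), our aim is to show that $K_\phi\in\cC_\omega$.
We shall build this kernel from kernels of the following type.

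\begin{lm}\label{toeplitz}
Let $\kappa\ge0$. Let $G$ be a real rational function which is bounded
on $\{\re\zeta\ge-\kappa/2\}$ and maps the line $\re\zeta=-\kappa/2$
into $\Sigma_\gamma$. Then $G(\lambda)/(\lambda+\mu+\kappa)$ belongs to
$\cC_\gamma$.
\end{lm}
\pf
Put $s=\kappa/2$. Closing the contour to the right gives
\[
\frac{G(\lambda)}{\lambda+\mu+\kappa}=\frac1{2\pi}\int_{\R}
\frac{G(-s+\ii\xi)}{(\lambda+s-\ii\xi)(\mu+s+\ii\xi)}\,d\xi.
\]
So the sum in the definition of $\cC_\gamma$ is the integral of
$G(-s+\ii\xi)$ against the nonnegative density
$(2\pi)^{-1}|\sum_jc_j/(\lambda_j+s-\ii\xi)|^2$.
\qed

Two elementary facts will be used repeatedly. First, for $0<y_0<y_1$,
\begin{equation}
\max_{\xi>0}\int_{y_0}^{y_1}p_{0,\xi}\,du
=\frac\pi2-2\arctan\sqrt{\frac{y_0}{y_1}}
=\arctan\frac{y_1-y_0}{2\sqrt{y_0y_1}},
\label{3.2}
\end{equation}
and the maximum is attained at $\xi=\sqrt{y_0y_1}$. The second is the
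bathtub principle. Let $I\subset J$ be intervals, let $0\le\varrho\le1$,
and let $p,\tilde p\ge0$ be integrable over $J$ and $I$ respectively.
Suppose that, for some $C>0$, we have $p\ge C\tilde p$ on $I$ and
$p\le C\tilde p$ on $J\setminus I$. Then
$(\varrho-\one_I)(p-C\tilde p)\le0$ on $J$, and hence
\begin{equation}
\int_J\varrho\,\tilde p\,du\le\int_I\tilde p\,du
\quad\Longrightarrow\quad
\int_J\varrho\,p\,du\le\int_Ip\,du.
\label{3.3}
\end{equation}

In the next two statements we fix $\gamma\in(0,\pi/2)$ and put
\[
\tau=\tan\left(\frac\pi4-\frac\gamma2\right)\in(0,1),
\]
so that (\ref{3.2}) equals $\gamma$ when $y_0=\tau^2y_1$. They concern
an arbitrary $\theta\ge0$ and a measurable $\eta:(0,\infty)\to[0,1]$
such that
\begin{equation}
\eta=0\mbox{ on }(0,\theta)\qquad\mbox{and}\qquad
\int_\theta^\infty(1-\eta)\,p_{\theta/2,\xi}\,du\le\gamma
\quad\mbox{for all }\xi>0.
\label{3.4}
\end{equation}
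The following lemma transfers this bound from the line
$\re\zeta=-\theta/2$ to any line further to the left, after a suitable
truncation of $\eta$.

\begin{lm}\label{poisson}
Assume (\ref{3.4}). Let $\kappa\ge\theta$, $s=\kappa/2$ and
$r=(1+\tau^2)s$. Then, for every $\xi>0$,
\[
\Theta:=\int_\kappa^\infty p_{s,\xi}\,du-\int_r^\infty\eta\,p_{s,\xi}\,du
\in[-\gamma,\gamma].
\]
\end{lm}
\pf
For $\kappa=0$ this is (\ref{3.4}). Let $\kappa>0$, so that
$s<r<\kappa$, and put $\varrho=1-\eta$. We have
\begin{equation}
\Theta=\int_r^\infty\varrho\,p_{s,\xi}\,du-\int_{\tau^2s}^sp_{0,\xi}\,du.
\label{3.5}
\end{equation}
Hence $\Theta\ge-\gamma$ by (\ref{3.2}).

Suppose that $r\le\theta$. Then $\theta/2\le s<\theta$, and so
$p_{s,\xi}\ge p_{\theta/2,\xi}$ on $[\theta,\infty)$. Also
\[
\int_\kappa^\infty p_{s,\xi}\,du=\arctan\frac\xi s
\le\arctan\frac{2\xi}\theta=\int_\theta^\infty p_{\theta/2,\xi}\,du.
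\]
Thus $\Theta\le\gamma$ by (\ref{3.4}).

Suppose now that $r>\theta$. Set
\[
\xi_0=\max\left\{r/\tau,\ \sqrt{s^2+\xi^2}\right\},\qquad
I=[\tau\xi_0,\ \xi_0/\tau]\subset J=[r,\infty).
\]
Since $p_{0,\xi_0}\le p_{\theta/2,\xi_0}$ on $[\theta,\infty)$,
(\ref{3.4}) and (\ref{3.2}) give
\begin{equation}
\int_J\varrho\,p_{0,\xi_0}\,du\le\gamma=\int_Ip_{0,\xi_0}\,du.
\label{3.6}
\end{equation}
To apply (\ref{3.3}), write
\[
\frac{p_{0,\xi_0}(u)}{p_{s,\xi}(u)}=\frac{\xi_0}\xi(1-g(u)),\qquad
g(u)=\frac{2su+c}{u^2+\xi_0^2},\qquad c=\xi_0^2-s^2-\xi^2\ge0.
\]
Let $g_0=g(\xi_0/\tau)\in(0,1)$. The set $\{g\ge g_0\}$ is defined by a
quadratic inequality and is an interval. Its right endpoint is
$\xi_0/\tau$, because $g$ is strictly decreasing on $[\xi_0,\infty)$.
The function $u/(u^2+\xi_0^2)$ takes the same value at both ends of $I$.
Hence $g(\tau\xi_0)\ge g_0$, with equality if $c=0$. If $c=0$, the left
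endpoint of $\{g\ge g_0\}$ is therefore $\tau\xi_0$. If $c>0$, then
$\tau\xi_0=r$. In both cases $\{g\ge g_0\}\cap J=I$. Now (\ref{3.6}) and
(\ref{3.3}) yield
\[
\int_r^\infty\varrho\,p_{s,\xi}\,du\le\int_Ip_{s,\xi}\,du
=\int_{y_0}^{y_1}p_{0,\xi}\,du,\qquad
y_0=\tau\xi_0-s,\quad y_1=\frac{\xi_0}\tau-s.
\]
Note that $y_0\ge\tau^2s$ and $\tau^2y_1=y_0+(1-\tau^2)s$. The integral
over $[\tau^2y_1,y_1]$ is at most $\gamma$ by (\ref{3.2}). The remaining
interval $[y_0,\tau^2y_1]$ is a translate of $[\tau^2s,s]$ to the right,
and $p_{0,\xi}$ is decreasing on $\R_+$. Consequently
\[
\int_r^\infty\varrho\,p_{s,\xi}\,du
\le\gamma+\int_{\tau^2s}^sp_{0,\xi}\,du,
\]
and $\Theta\le\gamma$ by (\ref{3.5}).
\qed

We can now treat rational mechanisms.

\begin{pr}\label{rational}
Let $N\ge2$, $\theta=u_1<\cdots<u_N$ and $v_k\in[u_k,u_{k+1}]$ for
$k<N$. Suppose that the indicator function $\eta$ of
$[u_1,v_1]\cup\cdots\cup[u_{N-1},v_{N-1}]\cup[u_N,\infty)$ satisfies
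(\ref{3.4}), and put
\[
\varphi(\lambda)=(\lambda+u_N)\prod_{k<N}\frac{\lambda+u_k}{\lambda+v_k}.
\]
Then $K_\varphi\in\cC_\gamma$.
\end{pr}
\pf
We have $v_1>0$, since otherwise $\theta=0$ and the integral in
(\ref{3.4}) would tend to $\pi/2$ as $\xi\downarrow0$. For
$0\le t\le u_N$ and $1\le k\le N$ define the rational functions
\[
\varphi_t(\lambda)=(\lambda+u_N)
\exp\left(-\int_t^{u_N}\frac{\eta(u)}{\lambda+u}\,du\right),\qquad
H_k(\lambda)=\frac{\varphi_{u_k}(\lambda)}{\lambda+u_k}.
\]
Then $\varphi_0=\varphi$ and $H_N=1$. As a function of $t$, $\varphi_t$
is constant on $[0,u_1]$ and on each $[v_k,u_{k+1}]$, whereas
\begin{equation}
\varphi_t(\lambda)=(\lambda+t)H_k(\lambda),\qquad u_k\le t\le v_k.
\label{3.7}
\end{equation}
For a function $G$ on $(0,\infty)$ put
\[
\cK[G](\lambda,\mu)=\frac1\mu\left(G(\lambda)
-\frac{\varphi(\lambda)}{\varphi(\lambda+\mu)}G(\lambda+\mu)\right).
\]
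This is linear in $G$, with $\cK[\varphi]=0$ and $\cK[H_N]=K_\varphi$.
We prove by induction on $j=1,\ldots,N$ that $\cK[H_j]\in\cC_\gamma$.

Assume that $\cK[H_k]\in\cC_\gamma$ for all $k<j$, which is vacuous for
$j=1$. Set
\[
\kappa=u_j,\qquad s=\frac\kappa2,\qquad r=(1+\tau^2)s,\qquad
G(\lambda)=\frac{\varphi_r(\lambda)}{\lambda+\kappa}.
\]
Directly from the definition of $\cK$,
\begin{equation}
\cK[G](\lambda,\mu)=\frac{G(\lambda)}{\lambda+\mu+\kappa}
+\frac{\cK[\varphi_r](\lambda,\mu)}{\lambda+\mu+\kappa}.
\label{3.8}
\end{equation}

Consider the first term. The function $G$ is bounded at infinity. If
$\kappa>0$, its poles lie in $(-\infty,-r]$, and $r>s$. If $\kappa=0$,
then $G=H_1$, whose poles lie in $(-\infty,-v_1]$. In both cases $G$ is
bounded on $\{\re\zeta\ge-s\}$. For $\xi>0$, an argument of
$G(-s+\ii\xi)$ is
\[
\int_r^\infty\eta\,p_{s,\xi}\,du-\int_\kappa^\infty p_{s,\xi}\,du,
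\]
which lies in $[-\gamma,\gamma]$ by Lemma \ref{poisson}. By conjugation
and continuity, $G$ maps the whole line $\re\zeta=-s$ into
$\Sigma_\gamma$. So the first term belongs to $\cC_\gamma$ by
Lemma \ref{toeplitz}.

For the second term, (\ref{3.7}) and $r\le u_j$ give
\[
\varphi_r=\varphi+\sum_{k<j}\bigl|[u_k,v_k]\cap[0,r]\bigr|\,H_k,
\]
where $|\cdot|$ denotes length. Hence $\cK[\varphi_r]\in\cC_\gamma$ by
the induction hypothesis, and (\ref{3.1}) applies. We have shown that
$\cK[G]\in\cC_\gamma$.

It remains to pass from $G$ to $H_j$. If $k<j$ and
$u_k\le t<t'\le v_k$, then $t'\le\kappa$, and by (\ref{3.7})
\[
\frac{\varphi_{t'}(\lambda)}{\lambda+\kappa}
=\frac{\kappa-t'}{\kappa-t}\cdot\frac{\varphi_t(\lambda)}{\lambda+\kappa}
+\frac{t'-t}{\kappa-t}\,H_k(\lambda).
\]
Apply this successively to those intervals $[u_k,v_k]\cap[r,\kappa]$
which have positive length. We find that
$H_j=\varphi_\kappa/(\lambda+\kappa)$ is a convex combination of $G$ and
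$H_1,\ldots,H_{j-1}$. Therefore $\cK[H_j]\in\cC_\gamma$, and the
induction is complete.
\qed

We return to the functions $\phi$ and $\eta$ of Section 2.

\begin{thm}\label{upper}
If $\omega<\pi/2$, then $\Sect(\cE^\delta)\le1/\cos\omega$ for every
$\delta>0$.
\end{thm}
\pf
Take $\gamma\in(\omega,\pi/2)$. By Lemma \ref{angle}, $\eta$ satisfies
(\ref{3.4}). For an integer $l\ge1$ put $N=l^2+1$ and
\[
u_k=\theta+\frac{k-1}l\quad(k\le N),\qquad
v_k=u_k+\int_{u_k}^{u_{k+1}}\eta\,du\quad(k<N).
\]
Let $\eta^{(l)}$ and $\varphi^{(l)}$ be the corresponding functions in
Proposition \ref{rational}. Since $p_{\theta/2,\xi}$ is decreasing on
$[\theta,\infty)$, (\ref{3.3}) with $\tilde p=1$ gives
\[
\int_{u_k}^{u_{k+1}}\eta\,p_{\theta/2,\xi}\,du
\le\int_{u_k}^{u_{k+1}}\eta^{(l)}p_{\theta/2,\xi}\,du,\qquad k<N.
\]
Moreover $\eta\le\eta^{(l)}$ on $[u_N,\infty)$. Hence $\eta^{(l)}$ also
satisfies (\ref{3.4}), and $K_{\varphi^{(l)}}\in\cC_\gamma$.

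Fix $\lambda,\mu>0$ and let $w(u)=(\lambda+u)^{-1}-(\lambda+\mu+u)^{-1}$,
a positive, decreasing and integrable function. By (\ref{2.5}) and by
direct integration,
\[
\log\frac{\phi(\lambda+\mu)}{\phi(\lambda)}=\int\eta\,w\,du,\qquad
\log\frac{\varphi^{(l)}(\lambda+\mu)}{\varphi^{(l)}(\lambda)}
=\int\eta^{(l)}w\,du.
\]
The functions $\eta$ and $\eta^{(l)}$ have the same integral over each
$[u_k,u_{k+1}]$. So these two quantities differ by at most
$w(0)/l+\int_l^\infty w\,du$, which tends to 0 as $l\to\infty$.
It follows that $K_\phi\in\cC_\gamma$. Letting $\gamma\downarrow\omega$,
we obtain $K_\phi\in\cC_\omega$.

By (\ref{2.9}) and (\ref{3.1}), $\cE^\delta(h,\bar h)\in\Sigma_\omega$
for all complex $h\in\cF_0$. This extends to $D(L_\delta)$ because
$\cF_0$ is a core. Lemma \ref{range} finishes the proof.
\qed

\section{The sector constant of a generalized gamma convolution}

For $0<\beta\le\pi/2$, we say that $(T_t)$ is holomorphic of angle
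$\beta$ if $t\mapsto T_t$ extends holomorphically to
$\{t\ne0:|\arg t|<\beta\}$ with values in the bounded operators on the
complex space $L^2(\nu_\delta)$. No bound on the norms is required.

\begin{pr}\label{lower}
If $(T_t)$ is holomorphic of angle $\beta$, then $\omega\le\pi/2-\beta$.
\end{pr}
\pf
Fix $\xi>0$ and put $\zeta=-\theta/2+\ii\xi$. Choose a bounded convex
open neighbourhood $U$ of the segment from $\zeta$ to 1 whose closure
avoids $(-\infty,-\theta]$. Since $R$ is holomorphic off this half-line,
there is $\varepsilon>0$ such that (\ref{2.2}), read in complex time,
has a solution $\psi$ holomorphic on $\{|t|<\varepsilon\}\times U$.
Consider the convex domain
\[
\Omega=\{t:0<|t|<\varepsilon,\ |\arg t|<\beta\}\times
\{\lambda\in U:\re\lambda>-\theta/2\}.
\]
Multiply both sides of (\ref{2.1}) by a bounded function with compact
support and integrate against $\nu_\delta$. The results are holomorphic
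on $\Omega$; for the left side we use Lemma \ref{basic} (i). They agree
for real $t\in(0,\varepsilon)$ and real $\lambda$ near 1, hence on all
of $\Omega$. Thus (\ref{2.1}) holds $\nu_\delta$-almost everywhere for
each $(t,\lambda)\in\Omega$.

In particular $f_{\psi(t,\lambda)}\in L^2(\nu_\delta)$, so that
$\re\psi(t,\lambda)\ge-\theta/2$ on $\Omega$ by Lemma \ref{basic} (i).
Let $\lambda\to\zeta$, and use $\psi(t,\zeta)=\zeta+tR(\zeta)+O(t^2)$ as
$t\to0$ along a ray. We obtain $\re(e^{\ii\alpha}R(\zeta))\ge0$ whenever
$|\alpha|<\beta$. Since $R(\zeta)\ne0$, this means that
$|\arg R(\zeta)|\le\pi/2-\beta$.
\qed

We shall also use the following classical fact (Theorem IX.1.24 of
\cite{Kato}). If $L$ generates a contraction semigroup on a Hilbert
space and the numerical range of $-L$ lies in $\Sigma_\gamma$, where
$\gamma<\pi/2$, then the semigroup is holomorphic and contractive in
$\{|\arg t|<\pi/2-\gamma\}$. Here is the main result of the paper.

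\begin{thm}\label{main}
Let $q\ge0$, let $m$ be a non-zero Thorin measure, and let $\delta>0$.
Consider the CBCI-process associated with $(q,m)$ in Section 2, with
immigration rate $\delta$, and define $\omega$, $A$ and $B$ by
(\ref{2.6}) and (\ref{2.8}). Then
\begin{equation}
\Sect(\cE^\delta)=\frac1{\cos\omega}
=\sup_{\xi>0}\sqrt{1+\frac{A(\xi)^2}{B(\xi)^2}}\ \in[1,\infty].
\label{4.1}
\end{equation}
In particular, the sector constant does not depend on $\delta$.
Moreover, $(T_t)$ is holomorphic of angle $\beta$ on $L^2(\nu_\delta)$
if and only if $\beta\le\pi/2-\omega$, and the extension then consists
of contractions.
\end{thm}
\pf
Theorem \ref{upper} gives $\Sect(\cE^\delta)\le1/\cos\omega$, the case
$\omega=\pi/2$ being trivial. Conversely, suppose that
$\Sect(\cE^\delta)=1/\cos\gamma$ with $0\le\gamma<\pi/2$. By
Lemma \ref{range} and the fact just recalled, $(T_t)$ is holomorphic and
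contractive in the sector of angle $\pi/2-\gamma$.
Proposition \ref{lower} then shows that $\omega\le\gamma$. This proves
the first equality in (\ref{4.1}), and the second is Lemma \ref{angle}.
The last assertion follows from the same argument with $\gamma=\omega$,
together with Proposition \ref{lower}.
\qed

The finiteness of (\ref{4.1}) can be read off from the tails of $m$.
This answers question (II).

\begin{cor}\label{criterion}
In the setting of Theorem \ref{main}, the following are equivalent.\\
(i) $\cE^\delta$ satisfies the strong sector condition.\\
(ii) $\cE^\delta$ satisfies the weak sector condition.\\
(iii) $(T_t)$ is holomorphic of some positive angle.\\
(iv) $q=0$ and
\begin{equation}
\sup_{\xi>2\theta}\ \frac{\xi}{m((0,\xi])}
\int_{(\xi,\infty)}\frac{m(du)}u<\infty.
\label{4.2}
\end{equation}
\end{cor}
\pf
Lemma \ref{range} shows that (i) implies (ii). Under (ii), the same
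lemma places the numerical range of $1-L_\delta$ in some
$\Sigma_\gamma$, so that $e^{-t}T_t$ is holomorphic and (iii) holds.
By Theorem \ref{main}, (iii) implies (i). It remains to show that $A/B$
is bounded if and only if (iv) holds.

Dominated convergence gives $B(\xi)=o(\xi)$ as $\xi\to\infty$, while
$A(\xi)\ge q\xi$. So we may assume that $q=0$. Put
\[
P(\xi)=m((0,\xi]),\qquad Q(\xi)=\xi\int_{(\xi,\infty)}u^{-1}m(du).
\]
If $\theta>0$, then $A/B$ is bounded on every bounded interval, and
$Q/P$ is bounded on every bounded subinterval of $(2\theta,\infty)$.
For $\xi>2\theta$, split the integrals in (\ref{2.8}) at $u=\xi$ and use
$u/2\le u-\theta/2\le u$ on $\cS(m)$. This gives
\[
\tfrac14Q(\xi)\le A(\xi)\le\tfrac12P(\xi)+2Q(\xi),\qquad
B(\xi)\ge\tfrac12P(\xi).
\]
Hence (\ref{4.2}) implies that $A/B$ is bounded.

Conversely, suppose that $A\le CB$. Put $r=2+40C$ and let $\xi>r\theta$.
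The integrand defining $B(\xi)$ is at most 1 on $\cS(m)$, and for
$u>r\xi$ it is at most $\theta/u+4\xi^2/u^2\le5\xi/(ru)$. Therefore
\[
Q(\xi)\le4CB(\xi)\le4CP(r\xi)+\frac{20C}rQ(\xi)
\le4CP(r\xi)+\frac12Q(\xi).
\]
It follows that $Q(r\xi)\le rQ(\xi)\le8CrP(r\xi)$. Thus $Q/P$ is bounded
on $(r^2\theta,\infty)$, which proves (\ref{4.2}).
\qed

\noindent
For instance, when $q=0$, condition (\ref{4.2}) holds if $\theta>0$ and
$\om_0<\infty$. It fails if $\theta=0$ and $\om_{-1}<\infty$, since then
$P(\xi)=o(\xi)$ and $Q(\xi)\sim\om_{-1}\xi$ as $\xi\downarrow0$.

We next revisit the hypotheses of (\ref{1.2}). Assume that $m$ is not a
point mass, so that $M\ne0$ in (\ref{2.4}), and put
\[
\Delta=\frac{\om_1}{\om_0}-\theta,\qquad\sigma=\inf\cS(M).
\]
Lemma 4.2 (iv) of \cite{H12} gives $\sigma\ge\theta$, and the refined
estimate in Theorem 4.3 there reads
$\Sect(\cE^\delta)-1\le\sqrt{2\Delta/\sigma}$.

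\begin{cor}\label{moment}
Suppose that $q=0$, $\theta>0$, $\om_1<\infty$, and that $m$ is not a
point mass. Then
\begin{equation}
\Sect(\cE^\delta)^2-1
\le\frac{\Delta^2}{(2\sigma-\theta)(2\sigma-\theta+2\Delta)}
\le\frac{\Delta^2}{\theta(\theta+2\Delta)}.
\label{4.3}
\end{equation}
The first inequality is an equality when $m$ is carried by two points.
The last expression is the best possible bound in terms of $\theta$ and
$\Delta$.
\end{cor}
\pf
Logarithmic differentiation of (\ref{2.5}) gives
\[
\int_\theta^\infty\frac{1-\eta(u)}{(\lambda+u)^2}\,du
=\frac1{\lambda+\theta}+\frac{\Phi''(\lambda)}{\Phi'(\lambda)}
=\frac1{(\lambda+\theta)\Phi'(\lambda)}
\int\frac{u-\theta}{(\lambda+u)^2}\,m(du).
\]
Multiplying by $\lambda^2$ and letting $\lambda\to\infty$, we get
$\int_\theta^\infty(1-\eta)\,du=\Delta$.

We claim that $\eta=1$ almost everywhere on $(\theta,\sigma)$. Let
$\sigma>\theta$. By (\ref{2.4}), $\phi$ is holomorphic off
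$(-\infty,-\sigma]$ and strictly increasing on $(-\sigma,\infty)$. If
$\phi(-\theta)\ne0$, then $\Phi'$ continues holomorphically to a
neighbourhood of $-\theta$, with real values on the real axis. By
Stieltjes inversion this contradicts $\theta\in\cS(m)$. So
$\phi(-\theta)=0$ and $\phi<0$ on $(-\sigma,-\theta)$, which proves the
claim.

Now (\ref{2.7}) and (\ref{3.3}) with $\tilde p=1$ give
$\omega\le\sup_{\xi>0}\int_\sigma^{\sigma+\Delta}p_{\theta/2,\xi}\,du$.
Since $\Sect(\cE^\delta)^2-1=\tan^2\omega$, (\ref{4.3}) follows from
(\ref{3.2}).

Finally, let $m$ have masses $c_1,c_2>0$ at $\theta$ and at
$\theta'>\theta$. Then
\[
\phi(\lambda)=\frac{(\lambda+\theta)(\lambda+\theta')}
{(c_1+c_2)(\lambda+\sigma)},\qquad
\sigma=\frac{c_1\theta'+c_2\theta}{c_1+c_2},\qquad
\theta'=\sigma+\Delta.
\]
Hence $1-\eta=\one_{(\sigma,\sigma+\Delta)}$ almost everywhere on
$(\theta,\infty)$, and the first inequality is an equality. If
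$c_1/c_2\to0$ with $\theta$ and $\Delta$ fixed, then
$\sigma=\theta+c_1\Delta/c_2\to\theta$. This proves the last assertion.
\qed

\noindent
In particular, (\ref{4.3}) gives
\[
\Sect(\cE^\delta)-1\le\min\left\{\frac{\Delta^2}{2\sigma^2},\
\sqrt{\frac{\Delta}{2\sigma}}\right\}.
\]
Near the reversible case the order is thus $(\Delta/\sigma)^2$, in place
of the order $(\Delta/\sigma)^{1/2}$ obtained in \cite{H12}.

\section{Examples and further discussion}

\subsection{The role of the diffusion part}

The first two examples show that $a>0$ is neither necessary nor
sufficient for the strong sector condition.

\medskip\noindent
{\it Example 5.1.}~
Let $0<\alpha<1$, $\kappa\ge0$, $q=0$ and
\[
m(du)=\frac{\one_{(\kappa,\infty)}(u)}
{\Gamma(\alpha)\Gamma(1-\alpha)(u-\kappa)^\alpha}\,du.
\]
This is Example 2.1 (ii) of \cite{H12}. We have
$R(\lambda)=-\lambda(\lambda+\kappa)^\alpha$ and $a=0$. The stationary
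law is stable of index $1-\alpha$ if $\kappa=0$, and tempered stable
otherwise. Here $\theta=\kappa$ and $\eta=\alpha$ on $(\kappa,\infty)$,
so that $\omega=(1-\alpha)\pi/2$ by (\ref{2.7}). Therefore
\[
\Sect(\cE^\delta)=\frac1{\sin(\pi\alpha/2)}
\qquad\mbox{for all }\kappa\ge0\mbox{ and }\delta>0.
\]
This answers question (III) in the negative.

\medskip\noindent
{\it Example 5.2.}~
Let $0<\alpha<1$, $a,b\ge0$ and
$R(\lambda)=-a\lambda^2-b\lambda-\lambda^{1+\alpha}$. The process is
ergodic and $n$ has a completely monotone density. Since
$\phi(\lambda)=a\lambda+b+\lambda^\alpha$ is singular at 0, we have
$\theta=0$, and hence $\omega=\pi/2-\inf_{\xi>0}\arg\phi(\ii\xi)$. The
infimum equals $\pi\alpha/2$ if $b=0$, and 0 if $b>0$. So
$\Sect(\cE^\delta)=1/\sin(\pi\alpha/2)$ when $b=0$. When $b>0$, even the
weak sector condition fails, however large $a$ may be.

\subsection{Branching mechanisms outside the class}

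For a general ergodic CBCI-process one can define $\theta$ as the
supremum of those $t$ for which $\int_{\R_+}e^{tx}\nu_\delta(dx)<\infty$,
and then define $\omega$ by (\ref{2.6}). The next example shows that
(\ref{4.1}) is false in this generality, even up to a constant factor.

\medskip\noindent
{\it Example 5.3.}~
We add a small diffusion part to Example 3.1 of \cite{H12}. Let
$0<a\le1$ and $b=1$, and let $n$ be the unit mass at 1. Then
\[
R(\lambda)=-a\lambda^2-2\lambda+1-e^{-\lambda},\qquad
\frac1{\Phi'(-t)}=2-at-\frac{e^t-1}t.
\]
The last function is concave and decreasing for $t\ge0$. It equals 1 at
$t=0$ and has a simple zero in $(1/2,2)$. This zero is $\theta$, because
the Laplace transform of a positive measure is singular at its abscissa
of convergence. For $s=\theta/2$, concavity gives $R(-s)\ge s/2\ge1/8$.
Hence, for $\xi>0$,
\[
\re R(-s+\ii\xi)=R(-s)+a\xi^2+e^s(1-\cos\xi)\ge\tfrac18+a\xi^2,\qquad
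|\im R(-s+\ii\xi)|\le5\xi.
\]
It follows that $\tan\omega\le8/\sqrt a$.

On the other hand, $L_\delta$ is closed, and so (\ref{2.10}) extends by
analytic continuation to $\re\lambda>-\theta/2$. Take $h=f_{2\pi\ii}$.
Since $\nu_\delta$ has mean $\delta$,
\[
\cE^\delta(h,\bar h)=\delta R(2\pi\ii)+2\pi\ii\delta
=\delta(4\pi^2a-2\pi\ii).
\]
By Lemma \ref{range}, $\Sect(\cE^\delta)\ge1/(2\pi a)$. Thus
$\Sect(\cE^\delta)\cos\omega\to\infty$ as $a\downarrow0$.

\medskip

The complete monotonicity of the density of $n$ therefore cannot simply
be dropped from Theorem \ref{main}. We have not determined the sector
constant for general $n$, nor for processes with jump immigration.

\end{document}
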